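\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Syn}{Syn}

\title{Algebraic Language Theory with Uniform Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
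\maketitle

\begin{abstract}
Finite automata and finite monoids describe the same languages. Lenke, Milius, Urbat and Wi{\ss}mann extended this correspondence to automata with effects in a monad, assuming that the Kleisli endomorphisms of every finite set are monoidally finitely generated. We prove it under a strictly weaker assumption: every finitely generated algebra $A$ for the monad has a finite subset $P$ such that $P^n$ generates $A^n$ for all $n$. This condition is also necessary if one recognizer has to serve all transition maps on a given state set while sending effect-free letters to effect-free elements. For commutative monads, it is equivalent to closure of finitely generated algebras under finite products, and to the plain automata/monoid correspondence over arbitrary alphabets. For general monads, closure under products is not enough. New instances include polynomial automata and probabilistic automata with exceptions or a finite store. Additionally, we solve an open problem of the same authors by giving a three-state probabilistic automaton whose syntactic convex monoid is not finitely presentable.
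\end{abstract}

\section{Introduction}

Algebraic language theory starts from the fact that a deterministic automaton with states $Q$ can be replaced by a morphism into the finite monoid of all maps $Q\to Q$. Lenke, Milius, Urbat and Wi{\ss}mann~\cite{lmuw} carried this idea over to finite automata whose transitions have effects in a monad $\T$, such as probabilistic or weighted branching. They introduced two modes of recognition: (1)~by \emph{effectful morphisms} into ordinary finite monoids, and (2)~by ordinary morphisms into \emph{bialgebras}, that is, $\T$-algebras with a monoid structure, whose underlying $\T$-algebra is finitely generated. Their main results give one sufficient condition on $\T$ for each mode to capture the languages of finite $\T$-automata. For mode~(2) they assume that finitely generated algebras are closed under finite products~\cite[Thm.~4.11, Rem.~4.12]{lmuw}; we then say that $\T$ has \emph{fg products}. For mode~(1) they assume more, namely that the bialgebra $X\to TX$ is \emph{monoidally finitely generated} for every finite set $X$~\cite[Thm.~4.22]{lmuw}. This second assumption is restrictive. It holds for probability distributions, for instance, but fails once two exceptions are added.

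In this paper, we replace it by a condition on direct powers. We call $\T$ \emph{uniform} if every finitely generated $\T$-algebra $A$ has a finite subset $P$ such that $P^n$ generates $A^n$ for every $n$. Our results are as follows.
\begin{enumerate}[(1)]
\item For every uniform monad, finite $\T$-automata compute exactly the languages effectfully recognized by finite monoids (Corollary~\ref{cor:correspondence}). The hypothesis of~\cite[Thm.~4.22]{lmuw} implies uniformity (Proposition~\ref{prop:mg}), and the converse fails even for commutative monads (Theorem~\ref{thm:new}).

\item Uniformity is necessary and sufficient for a strong form of the correspondence, in which the monoid and its output predicate do not depend on the transitions, and letters without effects are sent to elements without effects (Theorem~\ref{thm:main}).

\item A commutative monad is uniform iff it has fg products, so in this case the weaker hypothesis of~\cite{lmuw} suffices for both modes. If infinite alphabets are admitted, that hypothesis is also necessary, with no restriction on the recognizing morphisms (Theorem~\ref{thm:commutative}).

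\item For non-commutative monads, fg products do not suffice: the two modes can recognize different languages over a two-letter alphabet (Proposition~\ref{prop:writer}).
\end{enumerate}
The main algebraic ingredient is Theorem~\ref{thm:carry}, which derives uniform generation of the algebra $T1$ from finite generation of its square by commuting elements. Our necessity statements concern recognizers fixed in advance or arbitrary alphabets. For automata over finite alphabets taken one at a time, uniformity is sufficient but not necessary (Remark~\ref{rem:local}).

We also obtain two results on probabilistic languages. First, the open problem of~\cite[Sec.~3]{lmuw} has a negative answer: the syntactic convex monoid of a language computed by a probabilistic automaton need not be finitely presentable (Theorem~\ref{thm:syn}). Second, mode~(2) requires a compatibility law that is missing from the statement of~\cite[Thm.~4.11]{lmuw}; without it, every probabilistic language is recognizable (Proposition~\ref{prop:bialg}). We use mode~(2) with this law added.

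\paragraph{Related Work.}
Automata with effects in a monad go back to Silva et al.~\cite{sbbr} and Goncharov et al.~\cite{gms}. Recognition by monoids with additional algebraic structure was developed by Reutenauer~\cite{reu} for commutative rings and by Ad\'amek et al.~\cite{amu} for commutative varieties. The recent fibrational framework of Beohar et al.~\cite{bcs} treats syntactic quotients and closure properties. The work closest to ours is~\cite{lmuw}, from which we take both modes of recognition and the translation of recognizers into automata. Our translation in the other direction extends the probabilistic construction given there, which reflects the classical representation of a Markov chain as a deterministic automaton with random input~\cite{davis}.

On the algebraic side, Mayr and Ru\v{s}kuc~\cite{mr} study finite generation of direct products; Lemma~\ref{lem:clear} handles one coordinate at a time, as does their proof for idempotent algebras. Kearnes et al.~\cite{kks} study how many generators $A^n$ needs, whereas we ask which entries the generators need. For unary theories, finite generation of squares is studied under the name of \emph{diagonal acts}~\cite{gr,gallagher}. In that special case, Theorem~\ref{thm:carry} gives back the known fact that a commutative monoid with a finitely generated diagonal act is finite.

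\section{Algebraic Recognition of Probabilistic Languages}\label{sec:prob}

We begin with the probabilistic case, which motivates the general definitions. We write $f\seq g$ for the composite ``first $f$, then $g$'', and $X\to Y$ for the set of maps from $X$ to $Y$. In this section, alphabets are finite.

\subsection{Finite Monoids and Bialgebras}

Let $\D X$ be the convex set of finitely supported probability distributions on $X$. A \emph{probabilistic finite automaton} (PFA) has a finite set $Q$ of states, an initial state, transitions $\delta\colon Q\times\Sigma\to\D Q$ and outputs $o\colon Q\to[0,1]$. Its language $L\colon\Sigma^*\to[0,1]$ sends a word to the expected output after reading it.

Identifying states with Dirac distributions, we have for all $d_1,\dots,d_n\in\D Q$
\[
(d_1,\dots,d_n)=\sum_{q_1,\dots,q_n\in Q} d_1(q_1)\cdots d_n(q_n)\cdot(q_1,\dots,q_n).
\]
In particular, the transition of each letter is a mixture of maps $Q\to Q$, which is why the monoid of these maps recognizes $L$~\cite[Thm.~3.10]{lmuw}. The feature of this identity that we shall generalize is that $Q^n$ generates $(\D Q)^n$ for every $n$.

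In the second mode of recognition, $L$ is written as $h\seq p$, where $h$ is a monoid morphism into a finitely generated convex set with a monoid structure, and $p$ is affine. The bialgebras of~\cite[Def.~4.6]{lmuw} are not required to satisfy any law connecting the two structures. Such a law is needed:

\begin{proposition}\label{prop:bialg}
For every $L\colon\Sigma^*\to[0,1]$ there are a monoid structure on the square $N=[0,1]^2$, a monoid morphism $h\colon\Sigma^*\to N$ and an affine map $p\colon N\to[0,1]$ with $L=h\seq p$.
\end{proposition}

\begin{proof}
Choose an injection $c\colon\Sigma^*\to(0,1]$, put $h(w)=(L(w),c(w))$, and let $p$ be the first projection. Then $h$ is injective and its image misses $z=(0,0)$. Declare $h(\varepsilon)$ to be neutral, put $h(v)h(w)=h(vw)$, and let all remaining products be $z$. This multiplication is associative: a product of three non-neutral elements is computed in $\Sigma^*$ if all three lie in the image of $h$, and otherwise equals $z$ for both bracketings.
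\end{proof}

Not every language is PFA-computable. By the Cayley--Hamilton theorem, $|Q|$ consecutive zeros in the sequence $L(a^n)$ force all later terms to vanish, which excludes the indicator sequence of the squares. Thus the implication (2)$\Rightarrow$(1) of~\cite[Thm.~4.11]{lmuw} fails as stated. Its proof uses that right multiplications preserve the algebra structure, and we require this in Definition~\ref{def:right}. The results of~\cite{lmuw} on recognition by convex monoids, $\T$-monoids and finite monoids are unaffected, since the requirement holds there.

\subsection{Syntactic Convex Monoids}

A \emph{convex monoid} is a convex set with a monoid structure whose multiplication is affine in each argument. The free convex monoid on $\Sigma$ is $\D\Sigma^*$. A convex monoid is \emph{finitely presentable} if it is a quotient of some $\D G^*$, with $G$ finite, by a finitely generated congruence. By~\cite[Thm.~3.21]{lmuw}, the \emph{syntactic convex monoid} $\Syn(L)$ is the quotient of $\D\Sigma^*$ by the congruence
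\[
\sum_i r_iv_i\approx\sum_j s_jw_j
\quad\text{iff}\quad
\sum_i r_iL(xv_iy)=\sum_j s_jL(xw_jy)\ \text{ for all }x,y\in\Sigma^*.
\]
Lenke et al.\ show that $\Syn(L)$ is finitely presentable for $L(a^n)=1-2^{-n}$, and ask whether this holds for all PFA-computable languages.

\begin{theorem}\label{thm:syn}
The language $L(a^n)=2^{-n}-4^{-n}$ is computed by a PFA with three states, and $\Syn(L)$ is not finitely presentable.
\end{theorem}

\begin{proof}
The PFA starts in its first state and has outputs $(0,1,0)$ and transition matrix
\[
\begin{pmatrix}1/2&1/4&1/4\\0&1/4&3/4\\0&0&1\end{pmatrix}.
\]
By induction, after $n$ steps its first two states have probabilities $2^{-n}$ and $2^{-n}-4^{-n}$.

Regard $\varphi=\sum_n r_na^n\in\D a^*$ as a polynomial in $a$. We have $\sum_n r_nL(a^{n+j})=2^{-j}\varphi(1/2)-4^{-j}\varphi(1/4)$, and the values for $j=0,1$ determine $\varphi(1/2)$ and $\varphi(1/4)$. Hence $\varphi\approx\psi$ iff $E(\varphi)=E(\psi)$, where $E(\varphi)=(\varphi(1/2),\varphi(1/4))$. The map $E$ is affine, and the points $E(a^n)$ lie in order on the parabola $y=x^2$.

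\smallskip\noindent
(1) \emph{The class of a monomial is a singleton.} If $\varphi\approx a^j$, then the random variable $a^n\mapsto2^{-n}$ has mean $2^{-j}$ and variance $\varphi(1/4)-\varphi(1/2)^2=0$ under $\varphi$. Thus $\varphi=a^j$.

\smallskip\noindent
(2) \emph{A family of smaller congruences.} For $k\ge2$, let $I_k$ consist of those $\varphi$ whose support contains two exponents at a distance different from $0$ and $k$. Put $\varphi\equiv_k\psi$ if either $\varphi=\psi$, or $\varphi\approx\psi$ and $\varphi,\psi\in I_k$. This is an equivalence relation. If $\varphi\in I_k$, $\chi\in\D a^*$ and $0<r\le1$, then the supports of $\varphi\chi=\chi\varphi$ and $r\varphi+(1-r)\chi$ contain a translate of the support of $\varphi$, so both elements lie in $I_k$. Therefore $\equiv_k$ is compatible with each operation in each argument, that is, it is a congruence.

The points $E(a^0),E(a^1),E(a^k),E(a^{k+1})$ are consecutive vertices of a strictly convex quadrilateral. Its diagonals cross, so there are $r,s\in(0,1)$ with
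\[
ra^0+(1-r)a^k\ \approx\ sa^1+(1-s)a^{k+1}.
\]
The two sides are distinct and lie outside $I_k$. Thus $\equiv_k$ is strictly contained in $\approx$.

\smallskip\noindent
(3) \emph{The congruence $\approx$ is not finitely generated.} Consider finitely many pairs $\varphi\approx\psi$ with $\varphi\ne\psi$, and choose $k\ge2$ larger than all their degrees. By~(1), none of these polynomials is a monomial, so all of them lie in $I_k$. The congruence generated by the pairs is therefore contained in $\equiv_k$.

\smallskip\noindent
(4) \emph{Other generators do not help.} Let $h\colon\D a^*\to\Syn(L)$ be the quotient map. Suppose that a surjective morphism $q\colon\D G^*\to\Syn(L)$ has a kernel generated by a finite set $F$. By freeness there are morphisms $\alpha\colon\D G^*\to\D a^*$ and $\beta\colon\D a^*\to\D G^*$ with $\alpha\seq h=q$ and $\beta\seq q=h$. Let $\sim$ be the congruence generated by $(\alpha\times\alpha)[F]$ and the pair $(a,\alpha(\beta(a)))$. It is contained in $\approx$. Conversely, $\varphi\approx\psi$ implies $q(\beta(\varphi))=q(\beta(\psi))$, whence $\varphi\sim\alpha(\beta(\varphi))\sim\alpha(\beta(\psi))\sim\psi$. So $\sim$ equals $\approx$, contradicting~(3).
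\end{proof}

\section{Uniformly Generated Algebras}\label{sec:uniform}

We now introduce our condition on monads and compare it with those of~\cite{lmuw}. Automata play no role in this section.

\subsection{Monads}

Fix a monad $\T=(T,\eta,\mu)$ on the category of sets; it need not be finitary. \emph{Algebra} means Eilenberg--Moore algebra for $\T$, and morphisms of algebras are called \emph{$\T$-morphisms}. A map $y\colon I\to A$ into an algebra extends uniquely to a $\T$-morphism $y^\#\colon TI\to A$. We regard $t\in TI$ as an $I$-ary operation and write $t[i\mapsto y_i]$ for $y^\#(t)$. Then $t[i\mapsto\eta(i)]=t$ and
\begin{equation}\label{eq:laws}
\eta(j)[i\mapsto y_i]=y_j,\qquad
\bigl(t[i\mapsto s_i]\bigr)[j\mapsto y_j]=t\bigl[i\mapsto s_i[j\mapsto y_j]\bigr].
\end{equation}
The $\T$-morphisms are the maps preserving all operations, and operations in products are computed componentwise. The monad is \emph{commutative} if all algebras satisfy
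\[
s\bigl[i\mapsto t[j\mapsto y_{ij}]\bigr]=t\bigl[j\mapsto s[i\mapsto y_{ij}]\bigr]\qquad\text{for all $s\in TI$, $t\in TJ$.}
\]
The subalgebra generated by $G\subseteq A$ is $\gen G=\{t[g\mapsto g]\mid t\in TG\}$, and every $\T$-morphism $f$ satisfies $f[\gen G]=\gen{f[G]}$.

The elements of $R:=T\{*\}$ are called \emph{scalars}. They act on every algebra by $ry:=r[*\mapsto y]$. By~\eqref{eq:laws}, this makes $R$ a monoid with neutral element $\one=\eta(*)$, and we have $(rs)y=r(sy)$ and
\begin{equation}\label{eq:scalar}
t[i\mapsto r_iy]=\bigl(t[i\mapsto r_i]\bigr)y.
\end{equation}
In other words, $r\mapsto ry$ is a $\T$-morphism for each fixed $y$. If $\T$ is commutative, then so is the monoid $R$.

Two further monoids will be used, both as in~\cite{lmuw}. For a monoid $M$ with neutral element $e$, the algebra $TM$ is a monoid with neutral element $\eta(e)$ and multiplication
\begin{equation}\label{eq:TM}
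s\cdot t=s\bigl[m\mapsto t[n\mapsto\eta(mn)]\bigr].
\end{equation}
For a set $X$, the product algebra $\End(X):=(TX)^X$ is a monoid under Kleisli composition $f\cdot g=f\seq g^\#$, with neutral element $\eta_X$.

\subsection{Uniform Monads}

\begin{definition}
A subset $P$ of an algebra $A$ \emph{generates $A$ uniformly} if $\gen{P^n}=A^n$ for all $n\ge1$. If some finite subset does so, $A$ is \emph{uniformly finitely generated}. The monad $\T$ is \emph{uniform} if every finitely generated algebra is uniformly finitely generated. It has \emph{fg products} if the product of any two finitely generated algebras is finitely generated.
\end{definition}

\begin{remark}\label{rem:free}
Uniform generation is preserved by enlarging $P$ and by surjective $\T$-morphisms. A non-empty finitely generated algebra is a quotient of $TX$ for every sufficiently large finite set $X$, and the empty algebra, if it exists, is trivial for both conditions. Hence $\T$ is uniform iff $TX$ is uniformly finitely generated for all finite $X$ with $|X|\ge2$, and it has fg products iff $(TX)^2$ is finitely generated for all such $X$. In particular, uniform monads have fg products.
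\end{remark}

The next lemma replaces the entries of a tuple by generators, one at a time. Each replacement costs one scalar factor in the other entries. For $Z\subseteq R$, let $Z^{(d)}$ be the set of products of $d$ elements of $Z$, with $Z^{(0)}=\{\one\}$, and put $ZG=\{zg\mid z\in Z,\ g\in G\}$.

\begin{lemma}\label{lem:clear}
Let $G\subseteq A$ and $\one\in Z\subseteq R$ be such that $G\times Z$ generates $A\times R$. Then for every $n\ge1$, the algebra $A^n$ is generated by the tuples with entries in $Z^{(n-1)}G$.
\end{lemma}

\begin{proof}
Let $E_0=A^n$, and for $1\le k\le n$ let $E_k$ consist of the tuples whose first $k$ entries lie in $Z^{(k-1)}G$. It suffices to prove $E_k\subseteq\gen{E_{k+1}}$ for $k<n$. Given $y\in E_k$, choose $t\in T(G\times Z)$ with
\[
(y_{k+1},\one)=t[(g,z)\mapsto(g,z)].
\]
Let $y^{g,z}$ be the tuple with entry $g$ at position $k+1$ and entry $zy_l$ at every other position $l$. Then $y^{g,z}\in E_{k+1}$. Moreover $y=t[(g,z)\mapsto y^{g,z}]$. At position $k+1$ this holds by the choice of $t$, and at position $l\ne k+1$ equation~\eqref{eq:scalar} gives $t[(g,z)\mapsto zy_l]=\one y_l=y_l$.
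\end{proof}

As a consequence, the gap between fg products and uniformity concerns only the algebra of scalars:

\begin{proposition}\label{prop:scalars}
The monad $\T$ is uniform iff it has fg products and $R$ is uniformly finitely generated.
\end{proposition}

\begin{proof}
Necessity follows from Remark~\ref{rem:free}. Conversely, let the finite set $K$ generate $R$ uniformly, and let $A$ be finitely generated. Since $A\times R$ is finitely generated, Lemma~\ref{lem:clear} yields a finite set $G\subseteq A$ such that every $A^n$ is generated by tuples $(r_1g_1,\dots,r_ng_n)$ with $r_l\in R$ and $g_l\in G$. For fixed $g_1,\dots,g_n$, the map $R^n\to A^n$, $(r_l)_l\mapsto(r_lg_l)_l$, is a $\T$-morphism by~\eqref{eq:scalar}. It sends the generating set $K^n$ into $(KG)^n$, so its image lies in $\gen{(KG)^n}$. Thus $KG$ generates $A$ uniformly.
\end{proof}

\subsection{Commuting Scalars}

The products of scalars in Lemma~\ref{lem:clear} get longer as $n$ grows. If the scalars commute, this growth can be stopped. A long product then contains a high power of one of $k$ generators, so only $k$ different powers have to be removed, however many entries the tuple has. Removing $k+1$ factors in this way costs only $k$ new ones.

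\begin{theorem}\label{thm:carry}
Suppose that $R\times R$ is generated by $Z\times Z$ for a finite set $Z$ of pairwise commuting scalars. Then $R$ is uniformly finitely generated. More precisely, if $\one\in Z$ and $k=|Z|$, then $Z^{(k^2)}$ generates $R$ uniformly.
\end{theorem}

\begin{proof}
We may add $\one$ to $Z$. Lemma~\ref{lem:clear} for $A=R$ and $G=Z$ gives
\begin{equation}\label{eq:linear}
R^n=\gen{(Z^{(n)})^n}\qquad\text{for all }n\ge1.
\end{equation}
The sets $Z^{(d)}$ increase with $d$. It therefore suffices to show that
\begin{equation}\label{eq:descent}
(Z^{(d)})^n\subseteq\gen{(Z^{(d-1)})^n}\qquad\text{for all $n\ge1$ and $d>k^2$.}
\end{equation}
Let $r_1,\dots,r_n\in Z^{(d)}$. Among the $d>k^2$ factors of $r_l$, some $z_l\in Z$ occurs at least $k+1$ times. Since the factors commute, we can write
\[
r_l=z_l^{k+1}r_l'\qquad\text{with } r_l'\in Z^{(d-k-1)}.
\]
By~\eqref{eq:scalar}, the map
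\[
F\colon R^Z\to R^n,\qquad F\bigl((s_z)_{z\in Z}\bigr)=(s_{z_1}r_1',\dots,s_{z_n}r_n'),
\]
is a $\T$-morphism. Its image contains $(r_1,\dots,r_n)=F((z^{k+1})_{z\in Z})$. By~\eqref{eq:linear}, its domain $R^Z\cong R^k$ is generated by the families with entries in $Z^{(k)}$, and $F$ sends these to tuples with entries in $Z^{(k)}Z^{(d-k-1)}=Z^{(d-1)}$. This proves~\eqref{eq:descent}.
\end{proof}

Together with Proposition~\ref{prop:scalars}, this gives:

\begin{corollary}\label{cor:comm}
If the monoid $R$ is commutative, in particular if $\T$ is commutative, then $\T$ is uniform iff it has fg products.
\end{corollary}

Theorem~\ref{thm:carry} also applies to every monad covered by~\cite[Thm.~4.22]{lmuw}, commutative or not. The hypothesis of that theorem, monoidal finite generation, reads as follows.
\begin{quote}
(MG)\quad For every finite set $X$ there are a finite monoid $M$ and a monoid morphism $\xi_0\colon M\to\End(X)$ such that $\xi=\xi_0^\#\colon TM\to\End(X)$ is a surjective monoid morphism.
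\end{quote}

\begin{proposition}\label{prop:mg}
If $\T$ satisfies {\upshape(MG)}, then $R\times R$ is generated by finitely many pairs of elements of the centre of the monoid $R$, and $\T$ is uniform.
\end{proposition}

\begin{proof}
Take $M$ and $\xi$ for $X=\{0,1\}$, and let $u\colon TX\to R$ be the surjective $\T$-morphism $t\mapsto t[x\mapsto\one]$. The set $\xi_0[M]$ generates $\End(X)=(TX)^2$. Hence $R\times R$ is generated by the pairs $(b_{m,0},b_{m,1})$ for $m\in M$, where $b_{m,j}=u(\xi_0(m)(j))$.

Let $r\in R$ and $m\in M$. By~\eqref{eq:TM}, the elements $\eta(m)$ and $r\eta(e)$ of $TM$ commute, both products being $r\eta(m)$. So do their images under $\xi$, which are $f=\xi_0(m)$ and $x\mapsto r\eta(x)$. Evaluating the two Kleisli composites at $j\in X$ gives
\[
f(j)[x\mapsto r\eta(x)]=r\,f(j).
\]
Applying $u$, we obtain $f(j)[x\mapsto r]=r\,b_{m,j}$. The left-hand side equals $b_{m,j}\,r$ by~\eqref{eq:scalar}. Thus $b_{m,j}$ lies in the centre of $R$.

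By Theorem~\ref{thm:carry}, $R$ is uniformly finitely generated. For finite $X$ with $|X|\ge2$, the algebra $(TX)^2$ is a quotient of the finitely generated algebra $\End(X)$, so $\T$ has fg products. Now apply Proposition~\ref{prop:scalars}.
\end{proof}

\section{Algebraic Recognition of Effectful Languages}\label{sec:effectful}

We turn to the automata/monoid correspondence. From now on, an alphabet is an arbitrary set unless it is said to be finite. State sets are always finite, and statements about all automata range over all output algebras.

\subsection{Automata with Effects}

\begin{definition}
A \emph{finite $\T$-automaton} ($\T$-FA) $\A=(Q,q_0,\delta,o)$ over $\Sigma$ with outputs in an algebra $O$ is given by a finite set $Q$, a state $q_0\in Q$, and maps $\delta\colon Q\times\Sigma\to TQ$ and $o\colon Q\to O$. Put $\delta_a=\delta(-,a)^\#\colon TQ\to TQ$ and $\delta_{a_1\cdots a_n}=\delta_{a_1}\seq\cdots\seq\delta_{a_n}$. The automaton \emph{computes} the language
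\[
L_\A\colon\Sigma^*\to O,\qquad L_\A(w)=o^\#(\delta_w(\eta(q_0))).
\]
A letter $a$ is \emph{pure} in $\A$ if $\delta(-,a)=f\seq\eta_Q$ for some $f\colon Q\to Q$; in this case $\delta_a=Tf$.
\end{definition}

In~\cite{lmuw} an automaton may start in any $i\in TQ$. This yields the same languages, since one can add an initial state with transitions $\delta_a(i)$ and output $o^\#(i)$.

\begin{definition}
A monoid $M$ \emph{effectfully recognizes} $L\colon\Sigma^*\to O$ if $L=h\seq p^\#$ for a monoid morphism $h\colon\Sigma^*\to TM$ and a map $p\colon M\to O$, called the \emph{predicate}. If $L=L_\A$ and $h(a)\in\eta[M]$ for every pure letter $a$, we say that $M$ recognizes $\A$ \emph{conservatively}.
\end{definition}

Monoid morphisms $\Sigma^*\to TM$ are the same as the effectful monoid morphisms from $\Sigma^*$ to $M$ of~\cite[Def.~4.19]{lmuw}, so effectful recognition is the notion used there. A conservative recognizer introduces no effects on letters that have none.

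\begin{definition}\label{def:right}
A \emph{right $\T$-monoid} is an algebra $N$ with a monoid structure such that all maps $x\mapsto x\cdot n$ are $\T$-morphisms. It is a \emph{$\T$-monoid} if all maps $x\mapsto n\cdot x$ are $\T$-morphisms as well, and \emph{fg-carried} if the algebra $N$ is finitely generated. It \emph{recognizes} $L$ if $L=h\seq p$ for a monoid morphism $h\colon\Sigma^*\to N$ and a $\T$-morphism $p\colon N\to O$. If $L=L_\A$ and $x\mapsto h(a)\cdot x$ is a $\T$-morphism for every pure letter $a$, then $N$ recognizes $\A$ \emph{conservatively}.
\end{definition}

The passage from recognizers to automata works for every monad. The argument is that of~\cite{lmuw}; we include it to show where the compatibility law enters.

\begin{lemma}\label{lem:easy}
\begin{enumerate}[\upshape(1)]
\item For every finite monoid $M$, the monoid $TM$ is an fg-carried right $\T$-monoid, and a $\T$-monoid if $\T$ is commutative. It recognizes every language that $M$ effectfully recognizes.
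\item Every language recognized by an fg-carried right $\T$-monoid is computed by a $\T$-FA.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By~\eqref{eq:TM}, the map $s\mapsto s\cdot t$ is the extension of a map $M\to TM$, hence a $\T$-morphism. If $\T$ is commutative, interchanging the operations $s$ and $t$ gives $s\cdot(t[i\mapsto t_i])=t[i\mapsto s\cdot t_i]$. The last claim holds because $p^\#$ is a $\T$-morphism.

(2) Let $N$ recognize $L$ via $h$ and $p$. Choose a surjective $\T$-morphism $\pi\colon TQ\to N$, with $Q$ finite, such that $\pi(\eta(q_0))$ is the neutral element for some $q_0\in Q$. Choose $\delta(q,a)$ with $\pi(\delta(q,a))=\pi(\eta(q))\cdot h(a)$, and put $o=\eta\seq\pi\seq p$. The maps $t\mapsto\pi(\delta_a(t))$ and $t\mapsto\pi(t)\cdot h(a)$ agree on generators. Both are $\T$-morphisms, the second by the compatibility law, so they are equal. By induction $\pi(\delta_w(\eta(q_0)))=h(w)$, and applying $p$ shows that $(Q,q_0,\delta,o)$ computes $L$.
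\end{proof}

\subsection{Recognition by Bialgebras}

The forward implication of the next theorem is the construction of~\cite[Thm.~4.11]{lmuw}. We add the converse.

\begin{theorem}\label{thm:bialg}
The monad $\T$ has fg products iff every $\T$-FA is conservatively recognized by an fg-carried right $\T$-monoid.
\end{theorem}

\begin{proof}
($\Rightarrow$) Let $\A=(Q,q_0,\delta,o)$. The algebra $\End(Q)$ is finitely generated. It is a right $\T$-monoid, as right multiplication by $g$ applies $g^\#$ in each component. It recognizes $L_\A$ via $h(a)=\delta(-,a)$ and $p(g)=o^\#(g(q_0))$. If $h(a)=f\seq\eta_Q$, then left multiplication by $h(a)$ is the reindexing map $g\mapsto f\seq g$, which is a $\T$-morphism.

($\Leftarrow$) Let $X$ be finite and non-empty. Consider the automaton with states $X+\{q_0,q_1\}$, one letter $s$, and letters $c_{y,z}$ for $y,z\in TX$. Its transitions are
\[
\delta(q_0,s)=\eta(q_1),\qquad\delta(q_0,c_{y,z})=y,\qquad\delta(q_1,c_{y,z})=z,
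\]
and $\delta(q,a)=\eta(q)$ in all other cases. Here $y$ and $z$ are transported along the inclusion of $X$ into the state set. The output algebra is $TX$, with $o(x)=\eta(x)$ for $x\in X$ and arbitrary outputs at $q_0,q_1$. The language satisfies $L(c_{y,z})=y$ and $L(sc_{y,z})=z$.

Let an fg-carried right $\T$-monoid $N$ recognize this automaton conservatively via $h$ and $p$. Since $s$ is pure, $n\mapsto(p(n),p(h(s)\cdot n))$ is a $\T$-morphism $N\to(TX)^2$. It sends $h(c_{y,z})$ to $(y,z)$ and is thus surjective. So $(TX)^2$ is finitely generated, and Remark~\ref{rem:free} applies.
\end{proof}

\subsection{Recognition by Finite Monoids}

We can now state the main result. Its second item asks for the behaviour familiar from deterministic automata, where the monoid $Q\to Q$ and its predicate are fixed before the transitions are known.

\begin{theorem}\label{thm:main}
For every monad $\T$, the following are equivalent:
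\begin{enumerate}[\upshape(1)]
\item $\T$ is uniform.
\item For every finite set $Q$, state $q_0\in Q$ and output map $o\colon Q\to O$, there are a finite monoid $M$ and a map $p\colon M\to O$ such that every $\T$-FA $(Q,q_0,\delta,o)$ over a finite alphabet is conservatively recognized by $M$ with predicate $p$.
\item Every $\T$-FA over an arbitrary alphabet is conservatively recognized by a finite monoid.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) and (1)$\Rightarrow$(3). Let the finite set $P$ generate $TQ$ uniformly. After adding $\eta(q_0)$ and then replacing $P$ by $\bigcup_{f\colon Q\to Q}Tf[P]$, we may assume that $\eta(q_0)\in P$ and that $P$ is closed under all these maps $Tf$. Let $M$ be the monoid $P\to P$ with multiplication $f\seq g$, and put
\[
p(f)=o^\#(f(\eta(q_0))).
\]
Neither $M$ nor $p$ depends on the alphabet or on the transitions.

Now let $\delta\colon Q\times\Sigma\to TQ$ be given, with $\Sigma$ arbitrary. For $a\in\Sigma$, the restriction of $\delta_a$ to $P$ is an element of the finite power $(TQ)^P$. This algebra is generated by its subset $P^P=M$. Hence we can choose $h(a)\in TM$ such that
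\begin{equation}\label{eq:letter}
\delta_a(y)=h(a)[f\mapsto f(y)]\qquad\text{for all }y\in P.
\end{equation}
If $a$ is pure, then $\delta_a$ restricts to an element $m$ of $M$, and we choose $h(a)=\eta(m)$. Extend $h$ to a monoid morphism $\Sigma^*\to TM$. We claim that~\eqref{eq:letter} holds for all words in place of $a$. This is clear for the empty word. If it holds for $w$, then for $y\in P$ we have
\begin{align*}
\delta_{wa}(y)&=\delta_a\bigl(h(w)[f\mapsto f(y)]\bigr)\\
&=h(w)[f\mapsto\delta_a(f(y))]&&\text{($\delta_a$ is a $\T$-morphism)}\\
&=h(w)\bigl[f\mapsto h(a)[g\mapsto g(f(y))]\bigr]&&\text{(by~\eqref{eq:letter}, as $f(y)\in P$)}\\
&=h(wa)[m\mapsto m(y)]&&\text{(by~\eqref{eq:laws} and~\eqref{eq:TM}).}
\end{align*}
Taking $y=\eta(q_0)$ and applying $o^\#$ gives $L_\A(w)=p^\#(h(w))$.

\medskip\noindent
(2)$\Rightarrow$(1) and (3)$\Rightarrow$(1). Let $X$ be finite and non-empty. We use an automaton that waits for a signal and then stores the next letter. Its states are $X+\{q_0,q_1\}$, its letters are $s$ and $c_y$ for $y\in TX$, and its transitions are
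\[
\delta(q_0,s)=\eta(q_1),\qquad\delta(q_1,c_y)=y,\qquad\delta(q,a)=\eta(q)\ \text{ in all other cases.}
\]
The outputs lie in $TX$, with $o(x)=\eta(x)$ for $x\in X$ and arbitrary outputs at $q_0,q_1$. Under~(2), take the monoid $M$ and predicate $p$ provided for these states and outputs. Under~(3), take those of a conservative recognizer of the whole automaton. We show that the finite set $P=p[M]$ generates $TX$ uniformly.

Let $y_1,\dots,y_n\in TX$. In either case there is a monoid morphism $h$ that, together with $p$, conservatively recognizes the restriction of the automaton to the letters $s,c_{y_1},\dots,c_{y_n}$. As $s$ is pure, $h(s)=\eta(\sigma)$ for some $\sigma\in M$. For $1\le l\le n$ consider the word
\[
w_l=c_{y_1}\cdots c_{y_{l-1}}\;s\;c_{y_l}\cdots c_{y_n}.
\]
On this word, the automaton stays in $q_0$ until it reads $s$, then moves to $q_1$ and from there to $y_l$. The remaining letters fix all states in $X$. Thus $p^\#(h(w_l))=y_l$. For $m_1,\dots,m_n\in M$ define
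\[
v(m_1,\dots,m_n)=\bigl(p(m_1\cdots m_{l-1}\,\sigma\,m_l\cdots m_n)\bigr)_{l=1,\dots,n}\in P^n.
\]
When $h(w_l)$ is expanded by~\eqref{eq:TM}, the factor $\eta(\sigma)$ contributes no operation, so the same nested operations occur for every $l$. The $n$ equations $p^\#(h(w_l))=y_l$ therefore combine into the single equation
\[
(y_1,\dots,y_n)=h(c_{y_1})\Bigl[m_1\mapsto\cdots h(c_{y_n})\bigl[m_n\mapsto v(m_1,\dots,m_n)\bigr]\cdots\Bigr]
\]
in $(TX)^n$. Its right-hand side lies in $\gen{P^n}$. By Remark~\ref{rem:free}, $\T$ is uniform.
\end{proof}

With Lemma~\ref{lem:easy} we obtain the correspondence itself. In view of Proposition~\ref{prop:mg}, it contains~\cite[Thm.~4.22]{lmuw}.

\begin{corollary}\label{cor:correspondence}
Let $\T$ be uniform. A language $L\colon\Sigma^*\to O$ is computed by a $\T$-FA iff it is effectfully recognized by a finite monoid iff it is recognized by an fg-carried right $\T$-monoid.
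\end{corollary}

For commutative monads, conservativity can be dropped from the converse, and both modes are governed by the same condition.

\begin{theorem}\label{thm:commutative}
For every commutative monad $\T$, the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $\T$ has fg products.
\item $\T$ is uniform.
\item Over every alphabet, the languages computed by $\T$-FAs are exactly those effectfully recognized by finite monoids.
\item Over every alphabet, the languages computed by $\T$-FAs are exactly those recognized by fg-carried $\T$-monoids.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is Corollary~\ref{cor:comm}, (2)$\Rightarrow$(3) is Corollary~\ref{cor:correspondence}, and (3)$\Rightarrow$(4) follows from Lemma~\ref{lem:easy}. Recognition by a $\T$-monoid is always conservative, so (4)$\Rightarrow$(1) follows from Theorem~\ref{thm:bialg}.
\end{proof}

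The implication (1)$\Rightarrow$(3) does not extend to all monads. For a monoid $W$, the \emph{writer monad} $TX=W\times X$ has the left $W$-sets as its algebras and $W$ as its monoid of scalars. The monoid $TM$ is the direct product $W\times M$.

\begin{proposition}\label{prop:writer}
Let $\T$ be the writer monad for the monoid $W$ of all maps $\mathbb N\to\mathbb N$, with product $uv=u\circ v$. Then $\T$ has fg products. Some two-state $\T$-FA over a two-letter alphabet computes a language that is recognized by an fg-carried right $\T$-monoid, but is not effectfully recognized by any finite monoid.
\end{proposition}

\begin{proof}
We use the known fact that the left $W$-set $W\times W$ is cyclic~\cite{gr}. Indeed, for $e_0(n)=2n$ and $e_1(n)=2n+1$, every pair in $W\times W$ has the form $(ue_0,ue_1)$. If $G$ generates $A$ and $H$ generates $B$, the pairs $(e_0g,e_1g')$ with $g\in G$ and $g'\in H$ therefore generate $A\times B$. So $\T$ has fg products.

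Let $\gamma\in W$ be the successor map, and define $L\colon\{a,c\}^*\to W$ by $L(w)=\gamma^{k(w)}$, where $k(w)$ counts the occurrences of $c$ after the first $a$. This language is computed by an automaton whose two states record whether an $a$ has been read. By Theorem~\ref{thm:bialg}, an fg-carried right $\T$-monoid recognizes it.

Suppose that a finite monoid $M$ effectfully recognizes $L$. Then $L(w)=\alpha(w)\,p(\beta(w))$ for monoid morphisms $\alpha$ into $W$ and $\beta$ into $M$, and a map $p\colon M\to W$. Choose $r\ge1$ such that all $r$th powers in $M$ are idempotent, and put $x=(c^ra)^r$ and $x'=c^rx$. Then $\beta(x')=\beta(x)$, and this element is idempotent. For $v\in\{x,x'\}$ we thus have $\beta(xv)=\beta(v)$, whence $L(xv)=\alpha(x)L(v)$. Since $L(x)=L(x')$, it follows that $L(xx)=L(xx')$. But $k(xx')=k(xx)+r$, and the powers of $\gamma$ are distinct.
\end{proof}

\begin{remark}\label{rem:local}
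In Theorem~\ref{thm:main}(2) it matters that $M$ and $p$ are chosen before the transitions, and in Theorem~\ref{thm:commutative} it matters that alphabets may be infinite. Consider the writer monad for the group $W=\mathbb Q/\mathbb Z$. It is not uniform, because a tuple in $\gen{P^n}\subseteq W^n$ has at most $|P|$ distinct entries. However, a $\T$-FA over a finite alphabet involves only a finite subgroup $W_0$ in its transitions. It is then a deterministic automaton on the finite set $W_0\times Q$, whose transition monoid recognizes it conservatively.
\end{remark}

\subsection{Applications}

Uniformity is often easy to verify, since no monoid has to be exhibited.

\begin{example}\label{ex:uniform}
Let $G$ be a finite generating set of an algebra $A$.
\begin{enumerate}[(1)]
\item If $\T$ is \emph{affine}, that is, $R=\{\one\}$, then $G$ generates $A$ uniformly by Lemma~\ref{lem:clear}. No commutativity is required. This covers the distribution monad $\D$ and the monad of non-empty finitely generated convex sets of distributions.

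\item Suppose that $\T$ has a binary operation $+$ with a neutral constant $0$ such that $\{0\}$ is a subalgebra, as for semimodules, monoids and groups. Then $P=G\cup\{0\}$ generates $A$ uniformly. Indeed, the maps $y\mapsto(0,\dots,y,\dots,0)$ are $\T$-morphisms, so their images lie in $\gen{P^n}$, and every tuple is a sum of elements of these images.

\item Let $TX=S[X]$ be the polynomial monad of a commutative semiring $S$. Then $P=G\cup\{0,1\}$ generates $A$ uniformly. The subalgebra $\gen{P^n}$ contains the diagonal and the unit vectors $e_l$, and $(y_1,\dots,y_n)=\sum_l e_l\cdot(y_l,\dots,y_l)$.
\end{enumerate}
\end{example}

Uniformity is also preserved when finitely many exceptions or a finite store are added.

\begin{proposition}\label{prop:transformers}
If $\T$ is uniform and $E$ and $S$ are finite sets, then the monads $X\mapsto T(X+E)$ and $X\mapsto(T(X\times S))^S$ are uniform.
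\end{proposition}

\begin{proof}
Let $\T'$ be either monad. The canonical monad morphism $\T\to\T'$ turns every $\T'$-algebra into a $\T$-algebra, preserving products and subalgebras. It turns $T'X$ into the free algebra $T(X+E)$ or the power $(T(X\times S))^S$, respectively. For finite $X$, both are finitely generated $\T$-algebras, because $\T$ has fg products. So a finite set generates $T'X$ uniformly as a $\T$-algebra, and hence as a $\T'$-algebra.
\end{proof}

In particular, the monad of unital magmas with one further constant is uniform, by Example~\ref{ex:uniform}(2) and Proposition~\ref{prop:transformers}. It is used in the appendix of~\cite{lmuw} to separate (MG) from fg products, but it does not separate the two modes of recognition.

The following instances are all outside the scope of~\cite[Thm.~4.22]{lmuw}.

\begin{theorem}\label{thm:new}
Each of the following monads is uniform, so that its finite automata compute exactly the languages effectfully recognized by finite monoids, and none of them satisfies {\upshape(MG)}:
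\begin{enumerate}[\upshape(1)]
\item the polynomial monad $TX=\mathbb Q[X]$;
\item the monad $TX=\D(X+E)$, for a finite set $E$ with $|E|\ge2$;
\item the monad $TX=(\D(X\times S))^S$, for a finite set $S$ with $|S|\ge2$;
\item the commutative monad for which $TX$ consists of the formal integer linear combinations of elements of $X$ that are congruent modulo $3$ to some $x\in X$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first three monads are uniform by Example~\ref{ex:uniform} and Proposition~\ref{prop:transformers}. We show that in each case the centre of $R$ is $\{\one\}$. Since $R\ne\{\one\}$ and the pair $(\one,\one)$ generates only the diagonal of $R\times R$, Proposition~\ref{prop:mg} then rules out (MG). Let $b$ lie in the centre.

In~(1), $R$ is $\mathbb Q[x]$ under composition. Commuting with the constant polynomials means $b(c)=c$ for all $c\in\mathbb Q$, so $b=x$.

In~(2), $R=\D(\{*\}+E)$, and $be=eb=e$ for each $e\in E$. Thus $b$ gives no weight to any exception other than $e$. Using two different choices of $e$, we get $b=\one$.

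In~(3), $R$ is the monoid of stochastic $S\times S$ matrices. Let $C_s$ be the matrix all of whose rows are the unit vector at $s$. From $C_sb=bC_s=C_s$ we see that row $s$ of $b$ is this unit vector. So $b$ is the identity matrix.

The proof for~(4) is given in Appendix~\ref{app:details}.
\end{proof}

For the first monad and $O=\mathbb Q$, finite $\T$-automata are, up to conventions, the polynomial automata of Benedikt et al.~\cite{bdsw}. Here one can take $P=Q\cup\{0,1\}$ in the proof of Theorem~\ref{thm:main}. Every such automaton with $n$ states is thus recognized by the monoid of all maps on $n+2$ points, whatever the degrees of its transition polynomials.

\section{Conclusions and Future Work}

We have shown that the effectful automata/monoid correspondence holds for all uniform monads, a class that strictly contains the one known before and is closed under adding finitely many exceptions or a finite store. Over arbitrary alphabets, uniformity characterizes conservative recognition by finite monoids, and having fg products characterizes conservative recognition by fg-carried right $\T$-monoids. The two conditions coincide for commutative monads and differ in general.

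Several questions remain. We do not know whether conservativity can be omitted from Theorem~\ref{thm:main}(3) for non-commutative monads. We also have no intrinsic description of the monads for which the correspondence holds over finite alphabets alone; by Remark~\ref{rem:local}, they form a larger class. Finally, after Theorem~\ref{thm:syn} it is natural to ask whether finite presentability of the syntactic convex monoid is decidable for PFAs with rational probabilities.

\appendix
\section{Omitted Proofs and Details}\label{app:details}

\subsection*{Proof of Theorem~\ref{thm:new}(4)}

Reduction modulo $3$ commutes with substitution of linear combinations. Hence $\T$ is a submonad of the free abelian group monad, and in particular it is commutative.

\smallskip\noindent
\emph{The monad is uniform.} By Corollary~\ref{cor:comm} and Remark~\ref{rem:free}, it suffices to show that $(TX)^2$ is finitely generated for finite $X$. This algebra is the subset of $\mathbb Z^{X+X}$ formed by the cosets $v+3\mathbb Z^{X+X}$, where $v$ ranges over the pairs of unit vectors. Consider the subalgebra generated by the finitely many elements $v+3w$ with $w\in\{0,1,2\}^{X+X}$. It is closed under the operation $x+3y-3z$, which belongs to $\T$. Substituting $v+3e_i$ and $v$ for $y$ and $z$, in either order, we see that it is closed under adding $\pm9e_i$ for every unit vector $e_i$ of $\mathbb Z^{X+X}$. It therefore contains all the cosets.

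\smallskip\noindent
\emph{The monad does not satisfy {\upshape(MG)}.} We use Minkowski's lemma~\cite{minkowski}: a square integer matrix of finite order that is congruent to the identity matrix $I$ modulo $3$ equals $I$.

For $|X|=2$, the monoid $\End(X)$ consists of the integer $2\times2$ matrices each of whose rows is congruent modulo $3$ to a unit vector, under matrix multiplication. Suppose that $M$ and $\xi_0$ are as in (MG). The matrix $\operatorname{diag}(4,1)$ belongs to $\End(X)$ and hence to the image of $\xi$. By the definition of $TM$, there are $m_0\in M$ and integers $k_m$ such that
\[
\operatorname{diag}(4,1)=\xi_0(m_0)+3\sum_{m\in M}k_m\,\xi_0(m).
\]
Thus $\xi_0(m_0)\equiv I\pmod 3$. This matrix has non-zero determinant and only finitely many distinct powers, so it has finite order and equals $I$. It follows that $\operatorname{diag}(1,0)=\sum_mk_m\,\xi_0(m)$. Both row sums of the right-hand side are congruent to $\sum_mk_m$ modulo $3$, while those of the left-hand side are $1$ and $0$. This is a contradiction.\qed

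\end{document}
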